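\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Nab}{N_{\bm\alpha,\mathbf m}}
\newcommand{\vh}{\bm h}

\title[Coprime integer parts of polynomials]
{Coprime integer parts of polynomials:\\
a short proof of a theorem of\\ Banks and Shparlinski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.~Banks and I.~E.~Shparlinski (2022) counted, with a power saving in the
error term, the integers $n\le x$ such that $n$, $\fl{\alpha_1n}$,
$\fl{\alpha_2n^{m_2}},\ldots,\fl{\alpha_kn^{m_k}}$ have no common factor,
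where the $\alpha_j$ are irrational numbers of finite type. We give a short
proof of their theorem. It uses a single cutoff, treats all $k$ together,
and yields a larger saving in every case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For real $t$, write $\fl t$ for the largest integer not exceeding $t$, and
put $\{t\}=t-\fl t$.

In 1953, Watson~\cite{Wat} showed that if $\alpha$ is irrational, then $n$
and $\fl{\alpha n}$ are coprime as often as two random integers are, namely
with density $6/\pi^2$. Estermann~\cite{Est} reproved this by counting
primitive lattice points, and Erd\H os and Lorentz~\cite{EL} obtained the
same density with slowly growing functions in place of $\alpha n$. Bergelson
and Richter~\cite{BR} went on to treat tuples of functions from a Hardy
field. Their hypotheses exclude polynomials, and they asked whether the
solutions of
$$
\gcd(n,\fl{\alpha_1n},\fl{\alpha_2n^2},\ldots,\fl{\alpha_kn^k})=1
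$$
have density $1/\zeta(k+1)$ for all irrational $\alpha_1,\ldots,\alpha_k$.

The main theorem of Banks and Shparlinski~\cite{BS} confirms this for
coefficients of finite type, with an error term that saves a power of $x$.
That theorem is the subject of this note. (Their companion result for
certain Liouville numbers is not considered here.)

Champagne~\cite{Cham} has since answered the question of Bergelson and
Richter in full. He bounds the effect of large divisors by a refinement of
Estermann's method based on Pick's theorem. For small divisors he uses
equidistribution without a rate, so his theorem has no error term.
Chatterjee has found the density of $n$ coprime to $\fl{P(n)}$ when the
linear coefficient of the polynomial $P$ has finite type, saving a power of
$\log\log x$~\cite{Chat1}, and when $P(n)=\alpha n^2$ with $\alpha$
irrational~\cite{Chat2}. To our knowledge, the argument in~\cite{BS} has
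remained the only proof of the power saving.

\subsection{Numbers of finite type}
Let $\|t\|$ be the distance from $t$ to $\Z$. The \emph{type} of an
irrational number $\alpha$ is the supremum of those $\vartheta$ for which
$\liminf_{q\to\infty}q^\vartheta\|q\alpha\|=0$. It is always at least $1$.
We use only the following immediate consequence of the definition: if
$\sigma$ exceeds the type of $\alpha$, then
\begin{equation}\label{eq:type}
\|q\alpha\|\gg_{\alpha,\sigma}|q|^{-\sigma}\qquad(q\in\Z,\ q\ne0).
\end{equation}

\subsection{Statement of the result}
Fix $k\ge1$, irrational numbers $\alpha_1,\ldots,\alpha_k$, and integers
$1=m_1<m_2<\cdots<m_k$. Put $m=m_k$ and
$$
\Nab(x)=\#\bigl\{1\le n\le x:\
\gcd(n,\fl{\alpha_1n^{m_1}},\ldots,\fl{\alpha_kn^{m_k}})=1\bigr\}.
$$

\begin{theorem}\label{thm:main}
If each $\alpha_j$ has type at most $\tau<\infty$, then
$$
\Nab(x)=\frac{x}{\zeta(k+1)}+O\bigl(x^{1-\gamma+o(1)}\bigr)
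\qquad(x\to\infty),
$$
where
$$
\gamma=\frac1{1+\max\{(m+2)\tau,\ m^2-m\}}.
$$
\end{theorem}

The theorem of~\cite{BS} is the same statement with the exponent
$$
\gamma_{\rm BS}=
\begin{cases}
(3\tau+2)^{-1}&\text{if }k=1,\\[2pt]
\frac18\min\{(m\tau)^{-1},(m^2-m)^{-1}\}&\text{if }k\ge2.
\end{cases}
$$
For $k=1$ we have $\gamma=(3\tau+1)^{-1}$. For $k\ge2$ we have $m\ge2$ and
$\tau\ge1$, whence $1/\gamma\le\frac52\max\{m\tau,m^2-m\}$. Thus
$\gamma>\gamma_{\rm BS}$ in all cases, and the constant $\frac18$ may be
replaced by $\frac25$.

We keep the outline of~\cite{BS}: sieve by the common divisor $d$, use only
$\alpha_1$ when $d$ is large, and use Weyl sums when $d$ is small. The work
in each range is shortened as follows.

For large $d$, Banks and Shparlinski, following Watson, fix $d$, count
residue classes in two cases, and optimize a rational approximation for each
$d$. We fix the complementary divisor $n$ instead. The condition on $d$ is
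then just $d<1/\{\alpha_1n\}$, so the whole range is bounded by one
reciprocal sum. Sums of this kind go back to Vinogradov
(see~\cite[Lemma~2.2]{Vau}), and we estimate ours directly in a few lines.
No lattice point geometry is needed.

For small $d$, the Weyl sums have leading coefficients $\ell\alpha_j$ with
$\ell\in\Z$. In~\cite{BS} the number approximated by rationals is
$\alpha_j$, and the multiplier $\ell$ is carried through a bound of
Shparlinski and Thuswaldner and through a separate argument for quadratic
sums. We approximate $\ell\alpha_j$ itself. This is a standard device; a
similar use of~\eqref{eq:type} occurs in~\cite[\S3]{Chat1}. The usual Weyl
sum bound then applies in every degree above one, and all the sums receive
the same estimate, which leaves no error terms to balance.

Apart from Dirichlet's approximation theorem, the proof quotes only
Lemmas~\ref{lem:KS} and~\ref{lem:Weyl} below. Both are standard general
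results; \cite{BS} uses the first and a variant of the second.

\section{Preliminaries}

We write $\e(t)=\exp(2\pi it)$, and $U\ll V$ means $U=O(V)$.

\subsection{Rational approximations to multiples}

\begin{lemma}\label{lem:Dir}
Let $\alpha$ satisfy~\eqref{eq:type}. For every integer $\ell\ne0$ and every
real $Q\ge1$, there is a reduced fraction $a/q$ with
$$
\Bigl|\ell\alpha-\frac aq\Bigr|\le\frac1{qQ}
\qquad\text{and}\qquad
\frac{Q^{1/\sigma}}{|\ell|}\ll_{\alpha,\sigma}q\le Q.
$$
\end{lemma}

\begin{proof}
Dirichlet's theorem gives everything except the lower bound on $q$, which
follows from $(q|\ell|)^{-\sigma}\ll\|q\ell\alpha\|\le1/Q$.
\end{proof}

\subsection{The Koksma--Sz\"usz inequality}
We need~\cite[Theorem~1.21]{DT} only for cubes.

\begin{lemma}\label{lem:KS}
Let $\bm v_1,\ldots,\bm v_N\in\R^k$, $0<\delta\le1$ and $H\ge2$. The number
of $n\le N$ for which $\bm v_n$ lies in $[0,\delta)^k$ modulo $\Z^k$ is
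$$
\delta^kN+O_k\Biggl(\frac NH+
\sum_{\substack{\vh\in\Z^k\\0<\max_j|h_j|\le H}}
\frac{1}{\prod_j\max\{1,|h_j|\}}
\biggl|\sum_{n=1}^N\e(\vh\cdot\bm v_n)\biggr|\Biggr).
$$
\end{lemma}

The weights $1/\prod_j\max\{1,|h_j|\}$ here add up to $O_k((\log H)^k)$.

\subsection{A bound on Weyl sums}
For $r=2$ the next statement is Weyl's inequality~\cite[Lemma~2.4]{Vau}.
For $r\ge3$ it is~\cite[Theorem~5]{Bou}, the usual consequence of
Vinogradov's mean value theorem in the sharp form due to Wooley~\cite{Woo}
and to Bourgain, Demeter and Guth~\cite{BDG}.

\begin{lemma}\label{lem:Weyl}
Let $f\in\R[X]$ have degree $r\ge2$ and leading coefficient $\beta$, and let
$a/q$ be a reduced fraction with $|\beta-a/q|\le q^{-2}$. Then, for all
$N\ge1$ and $\eps>0$,
$$
\sum_{n=1}^N\e(f(n))\ll_{r,\eps}
N^{1+\eps}\Bigl(\frac1q+\frac1N+\frac q{N^r}\Bigr)^{1/(r^2-r)}.
$$
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

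\subsection{Initial transformation and plan}
Fix $\sigma>\tau$ and $\eps>0$, so that every $\alpha_j$
satisfies~\eqref{eq:type}. Implied constants may depend on $\sigma$, $\eps$,
the $\alpha_j$ and the $m_j$. Put
$$
L=\max\{(m+2)\sigma,\ m^2-m\},\qquad D=x^{1/(L+1)},\qquad Y=x/D=D^L,
$$
and let $x$ be so large that $D\ge2$.

A positive integer $d$ divides $\fl t$ exactly when $\{t/d\}<1/d$. Writing
the multiples of $d$ as $dn$, we obtain by M\"obius inversion
\begin{equation}\label{eq:Mob}
\Nab(x)=\sum_{d\le x}\mu(d)A_d,
\end{equation}
where
$$
A_d=\#\bigl\{1\le n\le x/d:\
\{\alpha_jd^{m_j-1}n^{m_j}\}<1/d\ \text{ for }j=1,\ldots,k\bigr\}.
$$
We show that the terms with $d>D$ contribute $O(Y\log x)$, and that the
others give the main term with an error of nearly the same size.

\subsection{Large $d$}\label{sec:large}
If $d>D$ and $n$ is counted by $A_d$, then
$$
n\le Y,\qquad d\le x/n,\qquad d<1/\|\alpha_1n\|,
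$$
the last inequality coming from the condition with $j=1$. Counting the
possible $d$ for each $n$ gives
$$
\sum_{d>D}A_d\le\sum_{n\le Y}
\min\Bigl\{\frac xn,\frac1{\|\alpha_1n\|}\Bigr\}.
$$
Apply Lemma~\ref{lem:Dir} to $\alpha_1$ with $\ell=1$ and $Q=2Y$. Since
$Y^{1/\sigma}\ge D$, the resulting fraction has $D\ll q\le2Y$. For $n\le Y$
we have $|\alpha_1n-an/q|\le1/(2q)$, and hence
$\|\alpha_1n\|\ge\frac12\|an/q\|$ if $q\nmid n$. We use the first entry of
the minimum when $q\mid n$ and the second otherwise. As $an$ covers each
residue class modulo $q$ once in any $q$ consecutive values of $n$, we get
\begin{equation}\label{eq:large}
\begin{split}
\sum_{d>D}A_d
&\le\sum_{\substack{n\le Y\\ q\mid n}}\frac xn
+\Bigl(\frac Yq+1\Bigr)\sum_{b=1}^{q-1}\frac2{\|b/q\|}\\
&\ll\Bigl(\frac xq+Y+q\Bigr)\log x\ll Y\log x.
\end{split}
\end{equation}

\subsection{Small $d$}\label{sec:small}
Let $d\le D$ and $N=\fl{x/d}$, so that $N\gg D^L$. We claim that
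\begin{equation}\label{eq:claim}
\sum_{n=1}^N\e\biggl(\sum_{j=1}^kh_j\alpha_jd^{m_j-1}n^{m_j}\biggr)
\ll\frac{N^{1+\eps}}D
\end{equation}
for all $\vh\in\Z^k$ with $0<\max_j|h_j|\le D$. Let $j$ be the largest index
with $h_j\ne0$. The phase is a polynomial in $n$ of degree $r=m_j\le m$.
Its leading coefficient is $\ell\alpha_j$, where $\ell=h_jd^{r-1}$ satisfies
$0<|\ell|\le D^r$.

If $r=1$, the sum is a geometric progression. By~\eqref{eq:type} and the
inequality $L\ge\sigma+1$, it is
$\ll\|\ell\alpha_1\|^{-1}\ll D^\sigma\ll N/D$.

If $r\ge2$, approximate $\ell\alpha_j$ by Lemma~\ref{lem:Dir} with
$Q=N^{r-1}$. Then $|\ell\alpha_j-a/q|\le q^{-2}$. Since $L\ge(r+2)\sigma$
and $L\ge r^2-r$, we have
$$
q\gg\frac{N^{(r-1)/\sigma}}{D^r}\gg D^{(r+2)(r-1)-r}\ge D^{r^2-r}
\qquad\text{and}\qquad
\frac{N^r}q\ge N\gg D^{r^2-r}.
$$
Each of the three terms in Lemma~\ref{lem:Weyl} is therefore
$O(D^{-(r^2-r)})$, and~\eqref{eq:claim} follows.

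Now apply Lemma~\ref{lem:KS} to
$\bm v_n=(\alpha_jd^{m_j-1}n^{m_j})_{j=1}^k$ with $\delta=1/d$ and $H=D$.
Using~\eqref{eq:claim}, and then $N=x/d+O(1)$ and $Y/d\ge1$, we find that
\begin{equation}\label{eq:small}
A_d=\frac N{d^k}+O\Bigl(\frac{N^{1+\eps}(\log D)^k}D\Bigr)
=\frac x{d^{k+1}}+O\Bigl(\frac{x^{2\eps}Y}d\Bigr).
\end{equation}

\subsection{Conclusion}
Insert~\eqref{eq:large} and~\eqref{eq:small} into~\eqref{eq:Mob}. Since
$x\sum_{d>D}d^{-k-1}\ll Y$, we obtain
$$
\Nab(x)=x\sum_{d\le D}\frac{\mu(d)}{d^{k+1}}+O(x^{2\eps}Y\log x)
=\frac x{\zeta(k+1)}+O\bigl(x^{1-1/(L+1)+3\eps}\bigr).
$$
Here $\eps>0$ is arbitrary, and $1/(L+1)\to\gamma$ as $\sigma\to\tau$. This
proves Theorem~\ref{thm:main}.\qed

\begin{remark}
As in~\cite{BS}, for each $j\ge2$ one may add to $\alpha_jn^{m_j}$ any real
polynomial of degree less than $m_j$. Indeed, \S\ref{sec:large} involves
only $\alpha_1n$, and \S\ref{sec:small} uses only the leading coefficient of
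the phase.
\end{remark}

\begin{remark}
For $2\le m\le10$, the exponent $\gamma_{\rm BS}$ can be reached without the
mean value theorem. Weyl's classical inequality~\cite[Lemma~2.4]{Vau} is
Lemma~\ref{lem:Weyl} with $2^{r-1}$ in place of $r^2-r$. Since
$2^{r-1}+r\le6r(r-1)$ for $2\le r\le10$, the proof above works with that
inequality and $L=\max\{6m\sigma,2^{m-1}\}$. In this range,
$L+1\le8\max\{m\sigma,m^2-m\}$.
\end{remark}

\end{document}
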